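# Subsampling Sparse Graphons Down to the Kesten–Stigum Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove root-$n$ limit theorems and construct confidence intervals for the eigenvalues of a sparse graphon of arbitrary rank with a finite fourth moment. Lunde and Sarkar treated finite-rank graphons with average degree much larger than $\sqrt n$. We show that this degree condition is sharp for the adjacency matrix, and that the non-backtracking matrix removes it. The outlying eigenvalues of the latter have root-$n$ limits, centered at the graphon eigenvalues, at every density above the Kesten–Stigum threshold, including bounded average degree. The limits are Gaussian for simple eigenvalues, and the threshold cannot be lowered in general. Subsamples of size $o(n)$ fail at bounded degree, but we show that a combination of vertex and edge subsampling is valid throughout this range.

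## 1 Introduction

The eigenvalues of a graphon are basic summaries of a network model, and inference for them requires a limit law and a way to estimate it. Lunde and Sarkar [18] supplied both. They proved that subsampling is valid whenever a statistic has the same limit law on the full graph and on small subsamples. They also derived such a law for the adjacency eigenvalues of a finite-rank graphon whose average degree grows faster than $\sqrt n$. Many observed networks are much sparser, and many latent space models have infinite rank. This paper removes both restrictions.

### 1.1 The Sparse Graphon Model

Let $w:[0,1]^2\to[0,\infty)$ be symmetric with $\iint w=1$, and let $\xi_1,\dots,\xi_n$ be i.i.d. uniform on $[0,1]$. Given $\xi$, the edges of the graph $G_n$ are independent, and its adjacency matrix $A$ has mean
$$P_{ij}=\rho_n w_n(\xi_i,\xi_j)\quad(i\ne j),\qquad P_{ii}=0 .$$
The usual choice is $w_n=w\wedge\rho_n^{-1}$. We allow any symmetric $w_n$ with $0\le w_n\le w\wedge \rho_n^{-1}$, so that random edge deletion preserves the model. All statements apply to any sequence of models whose numbers of vertices tend to infinity.

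**Assumption 1.** $w\in L^4([0,1]^2)$, $\ \sqrt n\,\|w-w_n\|_2\to0$, and $d_n:=n\rho_n\to d\in(0,\infty]$.

The middle condition says that censoring is negligible. For the usual choice, $\|w-w_n\|_2\le\rho_n\|w\mathbf 1\{w>1/\rho_n\}\|_4^2$. Hence the condition is automatic when $\rho_n=O(n^{-1/2})$, and also when $\rho_n\|w\|_\infty\le1$.

Let $T$ be the integral operator with kernel $w$, let $\lambda_1=\|T\|$ be its largest eigenvalue, and let $\delta=T1$ be the degree function. An eigenvalue $\lambda$ is *above the Kesten–Stigum threshold* if $d\lambda^2>\lambda_1$. When $d=\infty$, every nonzero eigenvalue qualifies.

### 1.2 Overview of Main Results

Our main result, Theorem 3.1, concerns the non-backtracking matrix $B$. It is indexed by the oriented edges of $G_n$, with $B_{(i,j),(k,l)}=\mathbf 1\{j=k,\ l\neq i\}$. Let $\lambda$ be a simple eigenvalue above the threshold, with unit eigenfunction $\phi$. We prove that the corresponding eigenvalue $\mu$ of $B$ satisfies
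$$\sqrt n\Big(\frac{\mu}{d_n}-\lambda\Big)\rightsquigarrow N\Big(0,\ \lambda^2\Big[\operatorname{Var}\phi^2(\xi_1)+2\sum_{k\ge1}\frac{\langle\phi^2,T^k\phi^2\rangle}{(d\lambda^2)^{k}}\Big]\Big).\tag{1}$$
The theorem also gives joint limits and covers repeated eigenvalues.

Theorem 3.2 extends the adjacency limit theorem of [18, Theorem 3.1] to arbitrary rank under Assumption 1. It also shows that the condition $\sqrt n\rho_n\to\infty$ is necessary for that statistic.

When $d<\infty$, an induced subgraph on $o(n)$ vertices is a forest with probability tending to one, so its non-backtracking spectrum carries no information. Theorem 2.1 gives a subsampling scheme that remains valid at bounded degree. Proposition 3.3 applies it to obtain confidence intervals for $\lambda$ with $\rho_n$ unknown. Proofs are in the Appendix.

### 1.3 Related Work on Eigenvalues and Inference for Network Data

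Koltchinskii and Giné [15] studied the spectra of kernel matrices. For dense graphs, eigenvalue fluctuations were obtained by Chatterjee and Huang [9] for Lipschitz graphons and by Aalipur [1] for bounded graphons. The latter paper leaves sparse graphs and repeated eigenvalues open. For finite-rank models with at least polylogarithmic degree, adjacency eigenvalues are asymptotically normal about their own means [8, 10].

The non-backtracking matrix was proposed for sparse networks in [16]. Bordenave, Lelarge and Massoulié [7] located its outliers for block models, and Abbe, Li and Sly [2] treated graphons with constant degree function. Stephan and Massoulié [23] covered inhomogeneous low-rank models, with an error bound that at bounded degree is a small negative power of $n$. These works do not give limit laws. To our knowledge, (1) is new at bounded degree even for Erdős–Rényi graphs.

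Our proof uses self-avoiding paths to build an approximate inverse of the Bethe Hessian [22]. It needs only first and second moments, and no prior bound on the spectrum of $B$. Self-avoiding paths were used for community detection in [19], and the orthogonality of their centered weights was exploited in [13]. A related second-moment approach to outliers of non-Hermitian matrices appears in [6]. The reduction to a small determinant is standard [4].

Subsampling of subgraph counts was studied in [5, 21], and the network jackknife was shown to be conservative in [17]. The expansions of Section 2 follow Janson's orthogonal decomposition of graph statistics [14].

## 2 A General Theorem for Subsampling

### 2.1 Notation

Put $H=A-P$. For a set $\tau$ of vertex pairs, write $H_\tau=\prod_{e\in\tau}H_e$ and $P_\tau=\prod_{e\in\tau}P_e$.

A *coefficient system* assigns to each tree $\tau$ a real function $c_\tau$ of the latent positions of its vertices, invariantly under relabelling. The coefficient of the one-vertex tree is required to have mean zero. Define
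$$Y_{n,k}=\frac1{\sqrt n\,d_n^k}\sum_{|\tau|=k}c_\tau H_\tau,\qquad s_k^2=\frac1{(k+1)!}\sum_{\tau\text{ on }\{1,\dots,k+1\}}\mathbb E\Big[c_\tau^2\prod_{ij\in\tau}w(\xi_i,\xi_j)\Big],$$
where the first sum runs over all trees with $k$ edges in the complete graph on $\{1,\dots,n\}$. We call $\sum_kY_{n,k}$ a *tree sum*. Let $\sigma^2(x)=\sum_{k\ge0}s_k^2x^{-k}$ and $\sigma^2(\infty)=s_0^2$.

Let $\hat\theta$ be a real, isomorphism-invariant function of finite graphs that estimates $\theta=\theta(w)$.

**Assumption 2.** There are a coefficient system and $d_0<\infty$ such that $\sigma^2(x)<\infty$ for $x>d_0$, and
$$\sqrt n\,[\hat\theta(G_n)-\theta]=\sum_{k\ge0}Y_{n,k}+o_P(1)$$
for every sequence of models with graphon $w$ that satisfies Assumption 1 with limiting degree above $d_0$.

### 2.2 Validity of Vertex–Edge Subsampling

Fix $p\in(0,1)$. Let $G_n^{\mathrm v}$ be the subgraph induced by a uniformly random set of $b_n=\lfloor pn\rfloor$ vertices. Let $G_n^{\mathrm e}$ keep all vertices and retain each edge independently with probability $p$. For $*\in\{\mathrm v,\mathrm e\}$, put
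$$\Delta^*=\sqrt n\,[\hat\theta(G_n^*)-\hat\theta(G_n)] .$$
Draw $N_n\to\infty$ subsamples of each kind. Let $\hat v_*^{1/2}$ be the sample median of $|\Delta^*|$ divided by $z_{3/4}$, where $z_\alpha$ is the standard normal $\alpha$-quantile. Set
$$\hat\sigma^2=\frac{(p\,\hat v_{\mathrm v}-\hat v_{\mathrm e})_+}{1-p}.$$

**Theorem 2.1 (Validity of vertex–edge subsampling).** *Suppose Assumptions 1 and 2 hold and $pd>d_0$. Then:*

**i.** *$\sqrt n[\hat\theta(G_n)-\theta]\rightsquigarrow N(0,\sigma^2(d))$.*

**ii.** *The conditional law of $\Delta^*$ given $G_n$ converges weakly, in probability, to $N(0,v_*)$, where*
$$v_{\mathrm v}=p^{-1}\sigma^2(pd)-\sigma^2(d),\qquad v_{\mathrm e}=\sigma^2(pd)-\sigma^2(d).$$

**iii.** *$\hat\sigma^2\to\sigma^2(d)$ in probability. If $\sigma^2(d)>0$, the interval $\hat\theta(G_n)\pm z_{1-\alpha/2}\hat\sigma/\sqrt n$ covers $\theta$ with probability tending to $1-\alpha$.*

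Both subsamples have limiting degree $pd$, so both involve the unwanted variance $\sigma^2(pd)$. Their numbers of vertices differ, and this lets us cancel it.

## 3 Weak Convergence of Nonzero Eigenvalues of Sparse Graphons

Fix $\kappa\in(0,\lambda_1)$ such that $d\kappa^2>\lambda_1$ and $\pm\kappa$ are not eigenvalues of $T$. Let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of modulus greater than $\kappa$, with orthonormal eigenfunctions $\phi_1,\dots,\phi_m$. Every eigenvalue above the threshold is included for a suitable $\kappa$.

Let $Z_0,Z_1,\dots$ be independent, centered, symmetric Gaussian $m\times m$ matrices with
$$\operatorname{Cov}(Z_0^{ab},Z_0^{a'b'})=\operatorname{Cov}\big((\phi_a\phi_b)(\xi_1),(\phi_{a'}\phi_{b'})(\xi_1)\big),$$
$$\operatorname{Cov}(Z_k^{ab},Z_k^{a'b'})=d^{-k}\big[\langle\phi_a\phi_{a'},T^k(\phi_b\phi_{b'})\rangle+\langle\phi_a\phi_{b'},T^k(\phi_b\phi_{a'})\rangle\big],\quad k\ge1 .$$
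Put $Z(t)=\sum_kt^kZ_k$ for $|t|\le1/\kappa$. When $d=\infty$, $Z(t)=Z_0$. For $\lambda\in\{\lambda_1,\dots,\lambda_m\}$, let $J=J(\lambda)=\{a:\lambda_a=\lambda\}$. We write $\operatorname{eig}$ for the decreasing list of eigenvalues of a real symmetric matrix.

**Theorem 3.1 (Weak convergence of non-backtracking eigenvalues).** *Suppose Assumption 1 holds. With probability tending to one, $B$ has exactly $m$ eigenvalues of modulus greater than $\kappa d_n$, counted with algebraic multiplicity. Label them $\mu_1,\dots,\mu_m$ by decreasing real part. Then, jointly over the distinct values $\lambda$,*
$$\big(\sqrt n\,(\mu_a/d_n-\lambda)\big)_{a\in J}\rightsquigarrow\operatorname{eig}\big(\lambda Z(1/\lambda)_{JJ}\big).$$
*If $\lambda_a$ is simple, then $\mu_a$ is real with probability tending to one and (1) holds. The limits for simple eigenvalues are jointly Gaussian.*

**Example.** For the Erdős–Rényi graph with $\rho_n=d/n$ and $d>1$,
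$$\sqrt n(\mu_1-d)\rightsquigarrow N\Big(0,\frac{2d^2}{d-1}\Big).$$
For two equal blocks, with $w=1+\eta$ within blocks, $w=1-\eta$ between them, $0<\eta<1$ and $d\eta^2>1$,
$$\sqrt n(\mu_2-d\eta)\rightsquigarrow N\Big(0,\frac{2d^2\eta^2}{d\eta^2-1}\Big).$$

**Remark 1.** The threshold cannot be lowered in general, for any estimator. When $d\eta^2<1$, the two-block model and the Erdős–Rényi model are mutually contiguous [20], so $\lambda_2=\eta$ cannot be estimated consistently. The fourth moment is also the natural condition. For finite rank, $w\in L^4$ holds exactly when $\operatorname{Var}\phi^2(\xi_1)$ is finite for the eigenfunctions of all nonzero eigenvalues.

We now turn to the adjacency matrix. Let $\Theta_{ab}=\int\phi_a\phi_b\,\delta$. This matrix is positive definite, because each $\phi_a$ vanishes wherever $\delta$ does.

**Theorem 3.2 (Weak convergence of adjacency eigenvalues).** *Suppose Assumption 1 holds and $\sqrt n\rho_n\to\chi\in[0,\infty]$.*

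**i.** *If $\chi>0$, then with probability tending to one $A$ has exactly $m$ eigenvalues $\alpha_1\ge\dots\ge\alpha_m$ of modulus greater than $\kappa d_n$. Jointly over $\lambda$,*
$$\big(\sqrt n\,(\alpha_a/d_n-\lambda)\big)_{a\in J}\rightsquigarrow\operatorname{eig}\Big(\big(\lambda Z_0+\tfrac1{\chi\lambda}\Theta\big)_{JJ}\Big).$$

**ii.** *If $\chi=0$, then $\sqrt n\,(\lambda_{\max}(A)/d_n-\lambda_1)\to\infty$ in probability.*

Each of the cases A–C of [18, Theorem 3.1] implies Assumption 1 with $\chi=\infty$, so that theorem is contained in part i.

### 3.1 On Subsampling Eigenvalues

Let $\lambda\neq0$ be a simple eigenvalue of $T$ with unit eigenfunction $\phi$. If $\lambda>0$ is the $a$-th largest eigenvalue, let $\hat\theta(G)$ be the $a$-th largest real part of a non-backtracking eigenvalue of $G$, divided by the average degree of $G$. If $\lambda<0$, replace "largest" by "smallest" in both places. Set $\hat\theta=0$ when this is undefined. The estimator does not involve $\rho_n$.

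**Proposition 3.3 (Subsampling validity for eigenvalues).** *If $w\in L^4$, this estimator satisfies Assumption 2 with $\theta=\lambda$, $d_0=\lambda_1/\lambda^2$, and*
$$s_0^2=\lambda^2\operatorname{Var}\big((\phi^2-2\delta)(\xi_1)\big),\qquad s_1^2=2\iint w(x,y)\big(\phi(x)\phi(y)-\lambda\big)^2dx\,dy,$$
$$s_k^2=2\lambda^{2-2k}\langle\phi^2,T^k\phi^2\rangle\quad(k\ge2).$$
*Hence, under Assumption 1, Theorem 2.1 applies whenever $pd\lambda^2>\lambda_1$. Moreover, $\sigma^2(d)>0$ unless $d=\infty$ and $\phi^2-2\delta$ is constant.*

**Remark 2.** An admissible $p$ exists whenever $\lambda$ is above the threshold, and it can be chosen from the data. Since $\mu_1/\mu^2\to\lambda_1/(d\lambda^2)<1$, take the smallest $p\in\{1-2^{-j}:j\ge1\}$ that exceeds $(1+|\mu_1/\mu^2|)/2$. With probability tending to one, this is one of two fixed admissible values, so $\hat\sigma^2$ remains consistent.

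## 4 Discussion

Root-$n$ inference for graphon eigenvalues is possible in the whole range above the Kesten–Stigum threshold, without rank or smoothness conditions. Several questions remain. If $d=\infty$ and $\phi^2\equiv1$, the limit in (1) is zero, and we have not studied the finer scale, which is known for dense graphs [1, 9]. We do not treat the threshold itself, or special graphons whose eigenvalues may be estimable below it. Our coverage statements are pointwise in $w$.

## References

[1] B. Aalipur. Distributional limits for eigenvalues of graphon kernel matrices. arXiv:2601.04584.

[2] E. Abbe, S. Li and A. Sly. Learning sparse graphons and the generalized Kesten–Stigum threshold. arXiv:2006.07695.

[3] H. Bass. The Ihara–Selberg zeta function of a tree lattice. *Internat. J. Math.* 3, 1992.

[4] F. Benaych-Georges and R. R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. *Adv. Math.* 227, 2011.

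[5] S. Bhattacharyya and P. J. Bickel. Subsampling bootstrap of count features of networks. *Ann. Statist.* 43, 2015.

[6] C. Bordenave, D. Chafaï and D. García-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. *Probab. Theory Related Fields* 182, 2022.

[7] C. Bordenave, M. Lelarge and L. Massoulié. Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs. *Ann. Probab.* 46, 2018.

[8] A. Chakrabarty, S. Chakraborty and R. S. Hazra. Eigenvalues outside the bulk of inhomogeneous Erdős–Rényi random graphs. *J. Stat. Phys.* 181, 2020.

[9] A. Chatterjee and J. Huang. Fluctuation of the largest eigenvalue of a kernel matrix with application in graphon-based random graphs. arXiv:2401.01866.

[10] L. Erdős, A. Knowles, H.-T. Yau and J. Yin. Spectral statistics of Erdős–Rényi graphs I: local semicircle law. *Ann. Probab.* 41, 2013.

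[11] H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20, 1992.

[12] W. Hoeffding. The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* 23, 1952.

[13] S. B. Hopkins and D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. *FOCS*, 2017.

[14] S. Janson. Orthogonal decompositions and functional limit theorems for random graph statistics. *Mem. Amer. Math. Soc.* 111, 1994.

[15] V. Koltchinskii and E. Giné. Random matrix approximation of spectra of integral operators. *Bernoulli* 6, 2000.

[16] F. Krzakala, C. Moore, E. Mossel, J. Neeman, A. Sly, L. Zdeborová and P. Zhang. Spectral redemption in clustering sparse networks. *Proc. Natl. Acad. Sci.* 110, 2013.

[17] Q. Lin, R. Lunde and P. Sarkar. On the theoretical properties of the network jackknife. arXiv:2004.08935.

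[18] R. Lunde and P. Sarkar. Subsampling sparse graphons under minimal assumptions. arXiv:1907.12528.

[19] L. Massoulié. Community detection thresholds and the weak Ramanujan property. *STOC*, 2014.

[20] E. Mossel, J. Neeman and A. Sly. Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162, 2015.

[21] M. Qi, C.-W. Hua, T. Li and W. Zhou. Multivariate inference of network moments by subsampling. arXiv:2409.01599.

[22] A. Saade, F. Krzakala and L. Zdeborová. Spectral clustering of graphs with the Bethe Hessian. *NeurIPS*, 2014.

[23] L. Stephan and L. Massoulié. Non-backtracking spectra of weighted inhomogeneous random graphs. arXiv:2004.07408.

[24] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.

## Appendix A: Proofs for Section 2

### A.1 Proof of Theorem 2.1

Fix one of the two schemes. Let $G^0=G_n$, and let $G^1,G^2$ be conditionally independent subsamples. Each subsample satisfies Assumption 1 with limiting degree $pd$, so Assumption 2 gives
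$$\sqrt n[\hat\theta(G^j)-\theta]=\sum_kY^j_{n,k}+o_P(1),\qquad Y^j_{n,k}=\frac1{\sqrt n\,d_n^k}\sum_{|\tau|=k}c_\tau H^j_\tau .$$
Here $H^0_\tau=H_\tau$. For $j=1,2$,
$$H^j_\tau=(n/b_n)^{k+1}\mathbf 1\{\tau\subset\mathcal I_j\}H_\tau\quad\text{or}\quad H^j_\tau=\prod_{e\in\tau}\big(\zeta^j_eA_e/p-P_e\big),$$
where $\mathcal I_j$ is the sampled vertex set and the $\zeta_e^j$ are the retention indicators.

We claim that $(\sum_kY^j_{n,k})_{j=0,1,2}$ converges to a centered normal vector with covariance $\sum_k\Sigma_k$, where
$$\Sigma_k=s_k^2d^{-k}\big[\mathbf 1\mathbf 1^\top+\gamma_k\operatorname{diag}(0,1,1)\big].$$
Here $\gamma_k=p^{-k-1}-1$ for vertex subsampling and $\gamma_k=p^{-k}-1$ for edge subsampling.

**Step 1: Truncate.** Terms of different trees are orthogonal. Thus $\mathbb E(Y^j_{n,k})^2\le Cs_k^2(d_nb_n/n)^{-k}$, and the terms with $k>K$ are small in $L^2$, uniformly in large $n$, when $K$ is large. If $d=\infty$, the sum over $k\ge1$ tends to zero.

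If $d<\infty$, for $1\le k\le K$ set $c_\tau=0$ whenever $|c_\tau|>h$ or $w>h$ on an edge of $\tau$. By dominated convergence, this changes $Y^j_{n,k}$ in $L^2$, and changes $s_k^2$, by an amount that vanishes as $h\to\infty$. It suffices to prove the claim after these truncations.

**Step 2: Compute covariances and cumulants.** Let $d<\infty$ and $1\le k\le K$, and condition on $\xi,\mathcal I_1,\mathcal I_2$. The factors attached to different pairs are then independent and centered.

In the edge scheme, a factor has variance $P_e/p-P_e^2$ for $j=1,2$, and all other covariances at the same pair equal $P_e-P_e^2$. In the vertex scheme, $|\mathcal I_1\cap\mathcal I_2|/n\to p^2$. By the law of large numbers for U-statistics, the conditional covariance matrix of $(Y^j_{n,k})_j$ converges in probability to $\Sigma_k$. Different values of $k$ are uncorrelated.

A joint cumulant of $H^{j_1}_{\tau_1},\dots,H^{j_r}_{\tau_r}$ vanishes unless $\tau_1\cup\dots\cup\tau_r$ is connected. If this union has $e$ edges, the cumulant is $O(n^{-e})$, and there are $O(n^{e+1})$ such tuples. Hence the conditional cumulants of order $r\ge3$ of the $Y^j_{n,k}$ are $O(n^{1-r/2})$.

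The conditional limit is therefore normal and nonrandom. The vector $(Y^j_{n,0})_j$ is a function of the conditioning variables, and it converges to $N(0,\Sigma_0)$ by the ordinary central limit theorem. This proves the claim.

**Step 3: Conclude.** The coordinate $j=0$ gives part i. The two differences $\sqrt n[\hat\theta(G^j)-\hat\theta(G^0)]$ converge to independent normal variables with variance $\sum_k\gamma_ks_k^2d^{-k}=v_*$.

Following Hoeffding [12], let $g$ be bounded and continuous, with mean zero under $N(0,v_*)$. The expectation of $\mathbb E[g(\Delta^*)\mid G_n]^2$ equals that of the product of $g$ at the two differences, so it tends to zero. This proves part ii. Consequently $\hat v_*\to v_*$ in probability, and $pv_{\mathrm v}-v_{\mathrm e}=(1-p)\sigma^2(d)$ gives part iii. ∎

The argument for $j=0$ shows that any tree sum with $\sigma^2(x)<\infty$ for some $x<d$ converges to $N(0,\sigma^2(d))$. We use this below.

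## Appendix B: Proofs for Section 3

### B.1 Preliminary Estimates

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\top$ for transposition without conjugation, and $\mathbb E_\xi$ for expectation given $\xi$. For a matrix $X$ with rows $X_1,\dots,X_n$, put
$$\nu(X)=\Big(\sum_i\|X_i\|^4\Big)^{1/2},\qquad\text{so that}\quad \nu(X)\le\|X\|_F^2\le\sqrt n\,\nu(X).$$
Define
$$W=P/d_n,\qquad\Phi_{ia}=\phi_a(\xi_i)/\sqrt n,\qquad\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m),\qquad W'=W-\Phi\Lambda\Phi^\top .$$
The function $f(x)=\|w(x,\cdot)\|_2$ lies in $L^4$. Since $|\lambda_a\phi_a|\le f$ and $\delta\le f$, so do $\phi_a$ and $\delta$.

**Lemma B.1.** *Under Assumption 1:*

(a) *$\|W\|\to\lambda_1$ and $\|W'\|\to\kappa'$ in probability, for some $\kappa'<\kappa$.*

(b) *$\nu(\Phi)$, $\nu(W)$ and $\nu(W')$ are $O_P(n^{-1/2})$. Also $\sum_{ij} W_{ij}^4=O_P(n^{-2})$ and $\max_{ij} W_{ij}=o_P(n^{-1/2})$.*

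(c) *$\|W'\Phi\|_F=O_P(n^{-1/2})$ and $\Phi^\top W'\Phi=o_P(n^{-1/2})$.*

*Proof.* Part (b) follows from Markov's inequality, the bound $\nu(W)^2\le n\sum W_{ij}^4$, and $n^2\,\mathbb P(w(\xi_1,\xi_2)^4>\epsilon n^2)\to0$. In particular, $\max_i\|\Phi_i\|=O_P(n^{-1/4})$.

Let $w'=w-\sum_a\lambda_a\phi_a\otimes\phi_a$, and let $W_0'$ have off-diagonal entries $w'(\xi_i,\xi_j)/n$ and zero diagonal. Then $W'-W_0'$ is the sum of a censoring error of Frobenius norm $o_P(n^{-1/2})$ and a diagonal matrix of Frobenius norm $O_P(n^{-1/2})$. Hence $\|(W'-W'_0)\Phi\|_F=o_P(n^{-1/2})$.

For a symmetric $L^2$ kernel, the spectrum of the sampled zero-diagonal matrix, divided by $n$, converges almost surely in $\ell^2$ to that of the integral operator [15, Theorem 3.1]. Applying this to $w$ and $w'$ gives (a).

Finally, $\int w'(x,y)\phi_a(y)\,dy=0$, and $w',\phi_a\in L^4$. Thus $\mathbb E\|W_0'\Phi\|_F^2=O(1/n)$, and the entries of $\Phi^\top W_0'\Phi$ are degenerate U-statistics of variance $O(n^{-2})$. This gives (c). ∎

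**Orthogonality.** Given $\xi$, the variables $H_\tau$ for distinct sets $\tau$ are orthogonal, and $\mathbb E_\xi H_\tau^2\le P_\tau$. Hence, if the vectors $y_\alpha$ depend only on $\xi$ and no set occurs more than twice among the $\tau_\alpha$, then
$$\mathbb E_\xi\Big\|\sum_\alpha H_{\tau_\alpha}y_\alpha\Big\|^2\le2\sum_\alpha P_{\tau_\alpha}\|y_\alpha\|^2 .\tag{2}$$
Let $(S_k)_{ij}$ be the sum of $H_\gamma$ over all self-avoiding paths $\gamma$ of length $k$ from $i$ to $j$ in the complete graph, and let $S_0=I$. For $k\ge1$ and matrices $X,X'$ depending only on $\xi$, (2) gives
$$\mathbb E_\xi\|X^\top S_kX'\|_F^2\le2\sum_{ij}\|X_i\|^2(P^k)_{ij}\|X'_j\|^2\le2\|P\|^k\nu(X)\nu(X').\tag{3}$$

**Lollipops.** A *lollipop* is a cycle of length $l\ge3$ with a path of length $s\ge0$ attached at one vertex, the *joint*. The other end of the path is the *tip*. With the joint at $x$, the integral of $\prod w$ around the cycle is $\langle w(x,\cdot),T^{l-2}w(x,\cdot)\rangle\le\lambda_1^{l-2}f(x)^2$. So, for $0\le g\in L^2$,
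$$\int g(x_{\rm tip})\prod_{ij\in\text{lollipop}}w(x_i,x_j)\,dx\le\lambda_1^{l+s-2}\|f^2\|_2\|g\|_2 .\tag{4}$$

### B.2 Proof of Theorem 3.1

Put $t_0=1/\kappa$, and fix $t_1>t_0$ with $t_1^2\lambda_1<d$. Since $t_1\lambda_1>1$, we also have $t_1<d$. For complex $|t|\le t_1$, define
$$u=t/d_n,\qquad\beta=(1-u^2)^{-1},\qquad M=I-\beta uA+\beta u^2D,\qquad S=\sum_{k\ge0}u^kS_k ,$$
where $D$ is the diagonal degree matrix. For large $n$, $|u|$ is bounded away from one. The Ihara–Bass formula [3] states that
$$\det(I-uB)=(1-u^2)^{e(G_n)}\det M,\tag{5}$$
where $e(G_n)$ is the number of edges.

Let $q_n=t_1^2(\lambda_1+\eta)/d_n$, with $\eta>0$ so small that $\lim q_n<1$. Note that $q_n\to0$ if $d=\infty$. By Lemma B.1, we may work on the event that $|u|^2\|P\|\le q_n$ for all $|t|\le t_1$.

All $O_P$ and $o_P$ bounds below are uniform in $|t|\le t_0$. This is legitimate because the matrices concerned are analytic in $t$, so Cauchy's formula turns a second-moment bound on $|t|=t_1$ into one for the supremum over $|t|\le t_0$. In particular, (3) gives
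$$\|X^\top(S-I)X'\|_F^2=O_P\big(q_n\,\nu(X)\nu(X')\big).\tag{6}$$

**Step 1: Construct an approximate inverse.** Fix $j$. For $i\ne k$, let $x_{ki}$ be the part of $S_{kj}$ coming from paths that avoid $i$. Let $y_{ki}$ be the part coming from paths that visit $i$ but do not use the pair $ki$. Then
$$S_{ij}=\mathbf 1\{i=j\}+u\sum_kH_{ik}x_{ki},\qquad S_{kj}=x_{ki}+uH_{ik}x_{ik}+y_{ki}.$$
Apply the second identity also with $i$ and $k$ exchanged. Since $A_{ik}H_{ik}=A_{ik}(1-P_{ik})$, we get
$$A_{ik}(S_{kj}-uS_{ij})=A_{ik}\big[(1-u^2)x_{ki}+uP_{ik}(ux_{ki}-x_{ik})+y_{ki}-uy_{ik}\big].$$
Insert this into $(MS)_{ij}=S_{ij}-\beta u\sum_kA_{ik}(S_{kj}-uS_{ij})$. Then add $u(PS)_{ij}$ and substitute $A=H+P$ and $uP=tW$. The result is the exact identity
$$(M+tW)S=I+E,\qquad E=E^{\rm c}+E^{\rm r},\tag{7}$$
where
$$E^{\rm c}_{ij}=\beta u\sum_kH_{ik}(uy_{ik}-y_{ki}),$$
$$E^{\rm r}_{ij}=\sum_k\Big\{tW_{ik}\,uH_{ik}\big[(1+\beta)x_{ik}-\beta ux_{ki}\big]+\beta u\,tW_{ik}(y_{ik}-uy_{ki})+\beta t^2W_{ik}^2(x_{ik}-ux_{ki})\Big\}.$$

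**Step 2: Bound the error.** We show that, for $X$ depending only on $\xi$,
$$\|EX\|_F^2=O_P\big(n^{-1/2}\nu(X)\big),\quad\text{with $o_P$ in place of $O_P$ if } d=\infty.\tag{8}$$
Let $\omega_j=\|X_j\|^2$, so that $\|\omega\|_2=\nu(X)$. We apply (2) to each row of each of the six sums in $E^{\rm r}X$ and the two sums in $E^{\rm c}X$.

In the first four sums of $E^{\rm r}$, row $i$ is a sum over self-avoiding paths that contain $i$ and end at $j$. A path of length $l\ge1$ has coefficient at most $Cl|u|^l\max W_{ik}$, and it occurs in at most $l+1$ rows. These sums contribute at most
$$C(\max W_{ik})^2\sum_{l\ge1}l^3|u|^{2l}\,\mathbf 1^\top P^l\omega\le C(\max W_{ik})^2\sqrt n\,\nu(X)=o_P(n^{-1/2})\nu(X).$$

In the last two sums, use $\sum_kW_{ik}^2=\|W_i\|^2$ and $\sum_iW_{ik}^4\le\|W_k\|^4$, respectively. Apart from the paths of length zero in $x_{ki}$, they contribute at most
$$C\sum_{l\ge0}|u|^{2l}\sum_v\|W_v\|^4(P^l\omega)_v\le C\nu(W)^2\nu(X)=O_P(n^{-1})\nu(X).$$
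The omitted paths contribute at most $C\|X\|_F^2\sum W_{ik}^4=O_P(n^{-3/2})\nu(X)$.

In $E^{\rm c}_{ij}$, the pair $ik$ closes a cycle through $i$. Each term is therefore a lollipop with tip $j$, whose joint is $i$ or a neighbor of $i$ on the cycle. Within a row of either sum, an edge set occurs at most twice. Also $(P^l)_{vv}\le\|P\|^{l-2}d_n^2\|W_v\|^2$. Hence the lollipops with given $l$ and $s$ contribute at most
$$C|u|^{2(l+s)}\sum_v(P^l)_{vv}(P^s\omega)_v\le C\|W\|^{-2}q_n^{l+s}\,\nu(W)\nu(X).\tag{9}$$
Summing over $l\ge3$ and $s\ge0$ proves (8).

**Step 3: Control short cycles.** Put $X=[\,I,\ \sqrt n\,\Phi\,]$, so that $\nu(X)=O_P(\sqrt n)$. If $d<\infty$, let $\Pi_K$ be the coordinate projection onto the vertices that lie on a cycle of $G_n$ of length at most $K$. By (4), its rank is $O_P(1)$. If $d=\infty$, let $\Pi_K=0$. We prove three facts.

(a) $\|S\|=o_P(\sqrt n)$ and $\max_i\|(S\Phi)_i\|=o_P(1)$.

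(b) For each $\epsilon>0$ there is $K$ such that, for large $n$, $\|(I-\Pi_K)EX\|_F\le\epsilon$ with probability at least $1-\epsilon$.

(c) For each $K$ and $\epsilon>0$ there is $\Gamma=\Gamma(t)$ with $\sum_{ij}|\Gamma_{ij}|=O_P(1)$ such that, for large $n$, $\|M\Gamma-\Pi_K\|\le\epsilon$ with probability at least $1-\epsilon$.

If $d=\infty$, these follow from (6) and (8), with $\Gamma=0$. So let $d<\infty$. Call a pair $ij$ *light* if $w(\xi_i,\xi_j)\le h$. A binomial tail bound gives
$$D_h:=1+\max_i\sum_{j:\ ij\text{ light}}(A_{ij}+P_{ij})=O_P(\log n).$$

*Proof of (a).* Let $S^\circ$ be the part of $S$ from paths of length at most $L$ whose pairs are all light. It is symmetric, with absolute row sums at most $(L+1)D_h^L$. Therefore $\|S^\circ\|=O_P(\log^Ln)$ and $\max_i\|(S^\circ\Phi)_i\|=O_P(n^{-1/4}\log^Ln)$.

By (3), paths longer than $L$ contribute $O_P(q_n^Ln)$ to $\|(S-S^\circ)X\|_F^2$. By (2), the other omitted paths have second moment at most $C_Ln$ times a sum of finite path integrals, each restricted to the set where some factor $w$ exceeds $h$. These integrals vanish as $h\to\infty$. Choosing $L$ and then $h$ large gives $\|(S-S^\circ)X\|_F\le\epsilon\sqrt n$ with probability at least $1-\epsilon$, and (a) follows.

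*Proof of (b).* By Step 2, we may discard $E^{\rm r}$. By (9), we may also discard the lollipops with more than $K$ edges, once $K$ is large.

Next consider the remaining lollipops that have a non-light pair, or whose tip $j$ has $\|X_j\|>h$. Bound $|H_e|$ by $A_e+P_e$. A lollipop has as many edges as vertices, so the expected sum of the row norms of these terms is at most $C_K$ times a sum of integrals (4), restricted to the corresponding sets. This vanishes as $h\to\infty$.

Finally, consider the light lollipops in a row $i$ that lies on no cycle of length at most $K$. Each has a pair $e$ on its cycle with $A_e=0$, and so $|H_e|=P_e\le h\rho_n$. Deleting $e$ leaves a tree containing $i$. Summing over these trees bounds the row norm by $C_Kh^2\rho_nD_h^K$, uniformly in $i$. These rows have total Frobenius norm $O_P(n^{-1/2}\log^Kn)$.

*Proof of (c).* Let $A^{(k)}$ count the non-backtracking walks of length $k$ in $G_n$. Thus $A^{(0)}=I$, $A^{(1)}=A$, $A^{(2)}=A^2-D$, and $A^{(k+1)}=AA^{(k)}-(D-I)A^{(k-1)}$ for $k\ge2$. With $\Gamma=\sum_{k\le L}u^kA^{(k)}\Pi_K$, the sum telescopes:
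$$M\Gamma-\Pi_K=\beta u^{L+1}\big[u(D-I)A^{(L)}-A^{(L+1)}\big]\Pi_K .$$

For a cycle $\mathcal C$ of length at most $K$, let $\mathcal B_{\mathcal C}$ be the subgraph induced by the vertices within distance $L+1$ of $\mathcal C$. If some $\mathcal B_{\mathcal C}$ contains a second cycle, then $G_n$ contains a subgraph of bounded size, with maximum degree at most four and with one more edge than vertices. For a graph with $e$ edges and maximum degree at most four, Finner's inequality [11] gives $\int\prod w\le\|w\|_4^{e}$. So this event has probability $O(1/n)$, and we work on its complement.

A non-backtracking walk of length at most $L+1$ starting on $\mathcal C$ then runs along $\mathcal C$ and leaves it at most once. At most two such walks have a given start, end and length. Hence, with $\Xi=\sum_{\mathcal C}\sum_{j\in\mathcal B_{\mathcal C}}\deg(j)^2$,
$$\|M\Gamma-\Pi_K\|_F^2\le C_K|u|^{2L}\,\Xi,\qquad \sum_{ij}|\Gamma_{ij}|\le C_{K,L}\,\Xi .$$
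Each $j\in\mathcal B_{\mathcal C}$ is the tip of a lollipop with cycle $\mathcal C$ and $s\le L+1$, and it has at most two neighbors in that lollipop. Given the lollipop and its latent positions, the number of its other neighbors is binomial with mean at most $d_n\delta(\xi_j)$.

Apply (4) with $g=1+\delta^2$ and use $d\lambda_1>1$. On our event, the expectation of $\Xi$ is at most $C_KL(d_n\lambda_1)^L$. The expectation of $\sup_t\|M\Gamma-\Pi_K\|_F^2$ is therefore at most $C_KLq_n^L$, which is small for large $L$.

**Step 4: Invert the deflated matrix.** Let $\tilde M=M+t\Phi\Lambda\Phi^\top$. We show that, with probability tending to one, $\tilde M$ is invertible for all $|t|\le t_0$, and
$$\|\tilde M^{-1}\|=o_P(\sqrt n).\tag{10}$$
By (7), $\tilde MS=I+E-tW'S$. Put $Q=(I-tW')^{-1}$ and $R=S+tSW'QS$. Lemma B.1 and (6) show that $\|Q\|$ and $\|SW'\|$ are $O_P(1)$, so $\|R\|=o_P(\sqrt n)$ by (a). Using $Q-I=tW'Q$, we obtain
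$$\tilde MR=I+E+\big[tEW'-t^2W'(S-I)W'\big]QS .$$
The bracket is $O_P(n^{-1/2})$ by (6) and (8). Thus $\tilde MR=I+E+o_P(1)$ in operator norm.

Fix $\epsilon<1/5$. By (b) and (8), choose $K$ and $C_\epsilon\ge1$ so that $\|(I-\Pi_K)E\|\le\epsilon$ and $\|E\|\le C_\epsilon$ with probability at least $1-2\epsilon$. Choose $\Gamma$ from (c) with $\epsilon/C_\epsilon$ in place of $\epsilon$. Since $\max_i\|\Phi_i\|\to0$ in probability, $\|(\tilde M-M)\Gamma\|=o_P(1)$. Hence
$$\tilde M(R-\Gamma E)=I+(I-\Pi_K)E-(M\Gamma-\Pi_K)E+o_P(1).$$
For large $n$, with probability at least $1-4\epsilon$, the right side is within $1/2$ of $I$. In that case $\|\tilde M^{-1}\|\le2\|R-\Gamma E\|=o_P(\sqrt n)$. As $\epsilon$ is arbitrary, (10) follows.

**Step 5: Expand the inverse to order $n^{-1/2}$.** Let $F=\Phi^\top\tilde M^{-1}\Phi$. We show that
$$F=\Phi^\top S\Phi+o_P(n^{-1/2}).\tag{11}$$
We have $\tilde MS\Phi=\Phi+U$, where $U=E\Phi-tW'S\Phi$. Lemma B.1, (6) and (8) give $\|U\|_F=O_P(n^{-1/2})$. Since $\tilde M$ and $S$ are symmetric,
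$$F=\Phi^\top S\Phi-\Phi^\top SE\Phi+t\,\Phi^\top SW'S\Phi+U^\top\tilde M^{-1}U .$$
The last term is $o_P(n^{-1/2})$ by (10). For the second term,
$$\|\Phi^\top SE\Phi\|\le\|\Pi_KS\Phi\|_F\|E\Phi\|_F+\|S\Phi\|_F\|(I-\Pi_K)E\Phi\|_F .$$
This is $o_P(n^{-1/2})$ by (a), (b), and the bound on the rank of $\Pi_K$.

For the third term, put $g=(S-I)\Phi$. By (6), $\|g\|_F=O_P(1)$, $\Phi^\top g=O_P(n^{-1/2})$ and $g^\top W'\Phi=O_P(n^{-3/4})$. By Lemma B.1(c), it remains to prove that $g^\top Wg=o_P(n^{-1/2})$.

Choose a symmetric step function $w''$ with $\|w-w''\|_4\le\epsilon$. The matrix $(w''(\xi_i,\xi_j)/n)_{ij}$ has the form $\Psi\Omega\Psi^\top$, where $\Omega$ is fixed and $\Psi$ has entries in $\{0,n^{-1/2}\}$. Let $W''=W-\Psi\Omega\Psi^\top$. Since $w_n\to w$ in $L^4$ by dominated convergence, $\mathbb E\,\nu(W'')^2\le(\epsilon^4+o(1))/n$. Then (6) gives
$$\|g^\top Wg\|\le\|\Omega\|\|\Psi^\top g\|_F^2+\|g\|_F\|W''g\|_F=O_P(n^{-1})+\epsilon\,O_P(n^{-1/2}),$$
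where the last $O_P$ is uniform in $\epsilon$. This proves (11).

**Step 6: Locate the zeros.** By (6) and (11), $F=I+n^{-1/2}(Z_n(t)+o_P(1))$, where
$$Z_n(t)=\sqrt n(\Phi^\top\Phi-I)+\sum_{k\ge1}t^k\sqrt n\,d_n^{-k}\,\Phi^\top S_k\Phi=O_P(1).$$
Also $\det M=\det\tilde M\cdot\det(I-t\Lambda F)$. By (5) and Step 4, the eigenvalues of $B$ with modulus at least $\kappa d_n$ are the numbers $d_n/t$, where $t$ runs over the zeros of $\det(I-t\Lambda F)$ in $|t|\le t_0$, with multiplicity. Comparison with $\det(I-t\Lambda)$ and Rouché's theorem show that, with probability tending to one, there are exactly $m$ zeros, all interior.

Fix $\lambda$ and put $1/t=\lambda+z/\sqrt n$. Cauchy's estimate gives $Z_n(t)=Z_n(1/\lambda)+o_P(1)$ for bounded $z$. Multiplying the rows indexed by $J$ by $\sqrt n$, we obtain, uniformly for bounded $z$,
$$n^{|J|/2}\det(t^{-1}I-\Lambda F)=\prod_{a\notin J}(\lambda-\lambda_a)\,\det\big(zI-\lambda Z_n(1/\lambda)_{JJ}\big)+o_P(1).$$
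Applying Rouché's theorem again, for each $\lambda$, accounts for all $m$ zeros and gives
$$\big(\sqrt n(\mu_a/d_n-\lambda)\big)_{a\in J}=\operatorname{eig}\big(\lambda Z_n(1/\lambda)_{JJ}\big)+o_P(1).\tag{12}$$

Every real linear combination of the entries of the matrices $Z_n(1/\lambda)$ is a tree sum supported on paths, with $s_k^2\le C(\lambda_1/\kappa^2)^k$. In entry $(a,b)$, a path of length $k\ge1$ with ends $i$ and $j$ has coefficient
$$\lambda^{-k}\big[\phi_a(\xi_i)\phi_b(\xi_j)+\phi_b(\xi_i)\phi_a(\xi_j)\big].$$
By Appendix A and the Cramér–Wold device, the matrices $Z_n(1/\lambda)$ converge jointly to the $Z(1/\lambda)$. The stated limit now follows from (12). Non-real eigenvalues of $B$ come in conjugate pairs, so $\mu_a$ is real when $\lambda_a$ is simple. ∎

### B.3 Proof of Theorem 3.2

Lemma B.1 and (3) do not use the condition $d\kappa^2>\lambda_1$, so they are available in both parts. Put $v_n=\max_i\sum_jP_{ij}$. Then $v_n\le d_n\sqrt n\,\nu(W)^{1/2}=O_P(d_nn^{1/4})$. We first show that, if $\rho_n\to0$,
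$$d_n^{-1}\Phi^\top H^2\Phi\to\Theta\quad\text{in probability}.\tag{13}$$
Write $H^2=S_2+\operatorname{diag}(\sum_kH_{ik}^2)$. By (3), the contribution of $S_2$ is $O_P(n^{-1/2})$. The diagonal contribution has conditional variance at most $Cd_n^{-2}v_n\nu(\Phi)^2=o_P(1)$. Its conditional mean tends to $\Theta$ by the law of large numbers for U-statistics, because $w_n(1-\rho_nw_n)\to w$ in $L^2$.

**Part i.** The matrix Bernstein inequality [24] gives $\mathbb P(\|H\|\ge x\mid\xi)\le2n\exp\{-x^2/(2v_n+2x/3)\}$. Hence $\|H\|=o_P(d_n)$.

Put $V=W'+H/d_n$. With probability tending to one, $I-tV$ has a bounded inverse on $|t|\le1/\kappa$. Moreover, $\det(I-tA/d_n)=\det(I-tV)\det(I-t\Lambda F)$, where now
$$F=\Phi^\top(I-tV)^{-1}\Phi=\Phi^\top\Phi+t\Phi^\top V\Phi+t^2(V\Phi)^\top V\Phi+t^3(V\Phi)^\top(I-tV)^{-1}V^2\Phi .$$
By (3), $\|H\Phi\|_F^2=O_P(d_n)$, while $\|\Phi^\top H\Phi\|_F^2$ and $\|W'H\Phi\|_F^2$ are $O_P(d_n/n)$. With Lemma B.1(c), this gives $\Phi^\top V\Phi=o_P(n^{-1/2})$ and $\|V\Phi\|_F^2=O_P(1/d_n)$.

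If $\chi=\infty$, it follows that $F=\Phi^\top\Phi+o_P(n^{-1/2})$. If $\chi<\infty$, then also
$$V^2\Phi=W'^2\Phi+W'H\Phi/d_n+(H/d_n)V\Phi=o_P(d_n^{-1/2}),$$
and (13) gives $F=\Phi^\top\Phi+t^2\Theta/(\chi\sqrt n)+o_P(n^{-1/2})$. In both cases, the argument of Step 6 proves part i.

**Part ii.** Fix any $\kappa\in(0,\lambda_1)$ such that $\pm\kappa$ are not eigenvalues, and let $x$ be the first column of $\Phi$. By Lemma B.1, $Wx=\lambda_1x+O_P(n^{-1/2})$ and $\|x\|^2=1+O_P(n^{-1/2})$. By (3), $(Wx)^\top Hx=O_P(\sqrt{d_n/n})$. Since $n^{-1/2}=o(1/d_n)$, (13) yields
$$\frac{\lambda_{\max}(A)^2}{d_n^2}\ge\frac{\|Wx+Hx/d_n\|^2}{\|x\|^2}=\lambda_1^2+\frac{\Theta_{11}+o_P(1)}{d_n}.$$
As $\Theta_{11}>0$ and $\sqrt n/d_n\to\infty$, part ii follows. ∎

### B.4 Proof of Proposition 3.3

Let $d>\lambda_1/\lambda^2$, and choose an admissible $\kappa<|\lambda|$. By (12), $\sqrt n(\mu/d_n-\lambda)$ equals a tree sum up to $o_P(1)$. Its coefficient is $\lambda(\phi^2(\xi_i)-1)$ on a vertex $i$, and $2\lambda^{1-k}\phi(\xi_i)\phi(\xi_j)$ on a path of length $k\ge1$ with ends $i$ and $j$.

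By the Hoeffding decomposition and Assumption 1, the average degree $\bar d$ satisfies
$$\sqrt n\Big(\frac{\bar d}{d_n}-1\Big)=\frac2{\sqrt n}\sum_i\big(\delta(\xi_i)-1\big)+\frac2{\sqrt n\,d_n}\sum_{i<j}H_{ij}+o_P(1).$$
Dividing $\mu$ by $\bar d$ therefore changes the vertex coefficient to $\lambda(\phi^2-2\delta+1)(\xi_i)$ and the edge coefficient to $2(\phi(\xi_i)\phi(\xi_j)-\lambda)$. The other coefficients are unchanged.

The formulas for $s_k^2$ follow, and $s_k^2\le C(\lambda_1/\lambda^2)^k$. Finally, $s_2^2=2\lambda^{-2}\|T\phi^2\|_2^2>0$, since $T\phi^2=0$ and $w\ge0$ would force $T\phi=0$. Thus $\sigma^2(d)>0$ when $d<\infty$, while $\sigma^2(\infty)=s_0^2$. ∎
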